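# Rectified diffusion and stable periodically pulsating bubbles in an undersaturated liquid

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a spherical, heat-conducting gas bubble in an unbounded incompressible liquid, driven by a time-periodic pressure. The gas is soluble, so the mass of the bubble is an unknown of the problem. For small diffusivity of the dissolved gas, we prove the main assertions of the classical formal theory of rectified diffusion near any linearly stable family of fixed-mass pulsations, whatever their amplitude. The bubble grows or shrinks according to the Eller–Flynn criterion, and its mass follows an averaged equation. If it approaches a diffusive balance, it converges as $t\to\infty$ to an exactly periodic solution. Such a solution is nonlinearly asymptotically stable when the Eller–Flynn weighted pressure has positive derivative with respect to the mass, and unstable when this derivative is negative.

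We then verify the hypotheses at low frequency. For every degree of undersaturation and all values of the other material constants, including zero viscosity, a suitable sinusoidal sound field sustains an asymptotically stable bubble once the diffusivity is small. Heat conduction in the gas is what stabilizes it.

## 1. Introduction; the model and main results

A bubble at rest in a liquid that is undersaturated with gas dissolves [7]. Sound can reverse this. Gas enters a pulsating bubble while its surface is large and leaves while its surface is small, so there can be a net gain over a cycle. This is *rectified diffusion* [2, 13]. In the simplest picture there is one unstable critical size, below which bubbles dissolve and above which they grow. Yet in experiments on single-bubble sonoluminescence, a bubble in degassed water keeps its mass for billions of cycles [9, 3].

The accepted explanation rests on averaging. Eller and Flynn [6] argued that a bubble with radius $R(t)$ and gas pressure $p(t)$ gains mass when the weighted time average
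$$P=\frac{\langle pR^4\rangle}{\langle R^4\rangle}$$
is below the tension of the gas dissolved in the distant liquid. Fyrillas and Szeri [8] obtained the slow dynamics by multiple scales; see also [16, 19]. Brenner, Lohse, Oxtoby and Dupont [4] proposed that a balance is stable when $P$ increases with the size of the bubble, and found such balances numerically. This criterion underlies the phase diagrams of sonoluminescence [11, 12]. These arguments are formal or numerical. We know of no proof of the threshold, of the stability criterion, or of the existence of a stable periodic soluble bubble.

The rigorous theory of heat-conducting bubbles has treated insoluble gas. For Prosperetti's model [18], Biro and Velázquez [1] proved local well-posedness and Lyapunov stability of equilibria. Lai and Weinstein [14] proved exponential stability, and Hao, Luo and Yang [10] treated a finite body of liquid. Our starting point is [15], where Lai and Weinstein construct stable periodic pulsations under weak forcing. There is one for each mass, because mass transfer is excluded. Here we restore mass transfer, allow strong forcing, and determine which mass the sound field selects.

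### 1.1. Model of a soluble gas bubble

Let $\rho(r,t)$ be the gas density. Write the concentration of dissolved gas as $k_Hc(r,t)$, where $k_H$ is Henry's constant, so that $c$ is a pressure. The equations are
$$\partial_t\rho=\frac{\kappa}{c_p}\Delta\log\rho+\frac{\dot p}{\gamma p}\Big(\frac r3\partial_r\rho+\rho\Big)\quad(r<R),\qquad p=\mathscr R_gT_\infty\,\rho(R,t),\tag{1.1a}$$
$$\rho_l\Big(R\ddot R+\frac32\dot R^2\Big)+4\mu_l\frac{\dot R}R+\frac{2\sigma}R=p-\psi(\omega t),\tag{1.1b}$$
$$\partial_tc+\frac{R^2\dot R}{r^2}\partial_rc=D\Delta c\quad(r>R),\qquad c(R,t)=p,\qquad c(\infty,t)=c_\infty,\tag{1.1c}$$
$$\frac d{dt}\int_{|x|<R}\rho\,dx=4\pi k_HDR^2\,\partial_rc(R,t).\tag{1.1d}$$

The gas has conductivity $\kappa$, gas constant $\mathscr R_g$, adiabatic constant $\gamma>1$ and heat capacity $c_p=\gamma\mathscr R_g/(\gamma-1)$. The liquid has density $\rho_l$, temperature $T_\infty$, viscosity $\mu_l$ and surface tension $\sigma$. The diffusivity of the dissolved gas is $D$. All these constants are positive, except that $\mu_l=0$ is allowed.

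The far-field pressure $\psi$ is smooth and $2\pi$-periodic, with mean $p_0$. The liquid is *undersaturated* if $c_\infty<p_0$. Replacing (1.1c)–(1.1d) by conservation of mass gives the model of [15]. The two added equations are the standard ones of [6, 8, 4].

### 1.2. Summary of the main results

**(I) The theory of rectified diffusion.** Suppose the insoluble model has a family of linearly stable periodic solutions, indexed by the mass $m$ in a compact interval. Let $P(m)$ be their weighted pressure, and assume that the zeros of $P-c_\infty$ are simple and interior. For small $D$, Theorems 4.1 and 5.1 show the following.

1. Each zero gives a periodic solution of (1.1). It is nonlinearly asymptotically stable if $P'>0$ there, and unstable if $P'<0$.
2. A bubble that starts near the family, with mass $m_0$, moves in the direction given by the sign of $c_\infty-P(m_0)$. It converges to the first periodic solution in that direction. If there is none, it leaves the interval in time $O(1/D)$. The admissible neighborhood of the family does not shrink with $D$, and the total change of mass need not be small.
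3. On the time scale $1/D$, the mass converges to the solution of an averaged problem.

**(II) Stable bubbles at every undersaturation.** Let $\psi=p_0+A\cos t$ and $0<c_\infty<p_0$. There is a unique $A_*\in(0,p_0)$ at which
$$\frac{\langle\psi^{-1/3}\rangle}{\langle\psi^{-4/3}\rangle}=c_\infty.\tag{1.2}$$
Theorem 6.1 verifies the hypotheses of (I) for small $\omega$, amplitude $A=A_*+\lambda\omega^{2/5}$, and radii of order $\omega^{-2/5}$. There is an explicit $\lambda_*>0$ such that these bubbles shrink if $\lambda<\lambda_*$. If $\lambda>\lambda_*$, there are two periodic bubbles, of which the smaller is unstable and the larger is asymptotically stable. The ratio of maximal to minimal radius becomes arbitrarily large as $c_\infty\to0$.

Part (I) must cope with an oscillating boundary layer of width $\sqrt D$ and with the absence of a spectral gap in the unbounded liquid. We construct an exact periodic solution for every mean mass, by letting the far-field concentration depend on that mass. Modulating along these solutions reveals an approximate gradient structure, whose potential is a primitive of $P-c_\infty$. The errors are absorbed by the dissipation, because a ball in $\mathbb R^3$ has positive capacity. This gives estimates for all time.

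### 1.3. Future directions

Our results assume spherical symmetry, and the required smallness of $D$ depends on the other parameters and is not quantified. Part (I) applies to violently collapsing solutions whenever they form a linearly stable family, but we verify this hypothesis only at low frequency. *Can it be verified in the collapse regime of sonoluminescence? Are the bubbles of Theorem 6.1 stable against deformations of shape?*

### 1.4. Structure of the paper

Section 2 transfers the problem to fixed domains and proves two linear estimates. Section 3 constructs the periodic solutions. Section 4 proves the threshold and stability theorem, and Section 5 derives the averaged problem. Section 6 treats low frequencies, using an expansion computed in Appendix A.

### 1.5. Notation and conventions

1. Physical units are fixed. We put $\vartheta=1-1/\gamma$, $\chi_0=\vartheta\kappa T_\infty$, $K=k_H\mathscr R_gT_\infty$ and $\delta=3\sqrt{D/\omega}$, and assume $\delta\le1$.
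2. $\langle f\rangle$ is the mean over $\mathbb T=\mathbb R/2\pi\mathbb Z$, and $\Pi f=f-\langle f\rangle$.
3. A function of $y\in[0,1]$ is also viewed as a radial function on the unit ball, with mean $\bar f=3\int_0^1fy^2dy$. The operators $\nabla$, $\operatorname{div}$ and $\Delta$ then refer to this ball.
4. $\|\cdot\|$ is the unweighted $L^2$ norm on $(0,1)$ or $(0,\infty)$.
5. Constants $C$ are independent of $\delta$.

## 2. The problem on fixed domains, and linear estimates

### 2.1. Lagrangian formulation

We rescale time so that the forcing has period $2\pi$. Let $M(t)$ be the bubble mass multiplied by $3\mathscr R_gT_\infty/4\pi$, and let $T$ be the gas temperature divided by $T_\infty$.

Equation (1.1a) is the continuity equation combined with the energy equation
$$\frac{DT}{Dt}=\vartheta\frac{\dot p}pT+\frac{\chi_0T}{\omega p}\Delta_rT.$$
Let $y^3$ be the fraction of the gas lying within radius $r$. A gas particle then moves by $\dot y=-\dot My/3M$, and
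$$r^3=\frac{My^3W}{p},\qquad W(y,t)=3\int_0^1T(sy,t)s^2ds.$$
Thus (1.1a)–(1.1b) become
$$T_t-\frac{\dot M}{3M}yT_y-\vartheta\frac{\dot p}pT=\frac{\chi_0}{\omega M^{2/3}p^{1/3}}\operatorname{div}\big(W^{4/3}\nabla\log T\big),\qquad T(1,t)=1,\tag{2.1a}$$
$$\rho_l\omega^2\Big(R\ddot R+\frac32\dot R^2\Big)+4\mu_l\omega\frac{\dot R}R+\frac{2\sigma}R=p-\psi(t),\qquad p=\frac{M\bar T}{R^3}.\tag{2.1b}$$

In the liquid we use the volume coordinate of [17, 6], scaled to the boundary layer: $\zeta=(r^3-R^3)/\delta$. Put $V=R^3$ and $a=a[V]=(V+\delta\zeta)^{4/3}$. Then (1.1c)–(1.1d) become
$$c_t=(ac_\zeta)_\zeta,\qquad c(0,t)=p,\qquad c(\infty,t)=c_\infty,\tag{2.2a}$$
$$\dot M=K\delta\,(ac_\zeta)(0,t).\tag{2.2b}$$
From now on we work with (2.1)–(2.2).

### 2.2. The gas

Let $\mathcal H^1=\{u\in H^1(0,1):u(1)=0\}$ and $\mathcal H^2=\{u\in H^2\cap\mathcal H^1:u_y(0)=0\}$. For a compact time interval $\mathcal J$, or for $\mathcal J=\mathbb T$, set
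$$\mathbb E(\mathcal J)=\big(H^1(\mathcal J;L^2)\cap L^2(\mathcal J;\mathcal H^2)\big)\times H^2(\mathcal J),\qquad\mathbb F(\mathcal J)=L^2(\mathcal J;L^2\times\mathbb R).$$
We write $X=(T-1,R)\in\mathbb E$. Its state $X(t)=(T(t)-1,R(t),\dot R(t))$ is continuous with values in $\mathcal X=\mathcal H^1\times\mathbb R^2$. Let $\mathcal F(X,M)$ be the difference of the two sides of the differential equations (2.1).

**Lemma 2.1.** *The map $\mathcal F:\mathbb E\times H^1\to\mathbb F$ is smooth on the open set where $T,R,M>0$. If $\mathcal J=[0,\ell]$ and $\mathcal L=D_X\mathcal F(X,M)$, then $\xi\mapsto(\mathcal L\xi,\xi(0))$ is an isomorphism from $\mathbb E$ onto $\mathbb F\times\mathcal X$. A solution of (2.1) is determined by $M$ and $X(0)$.*

*Proof.* For $u\in\mathcal H^2$ we have $\|u_y/y\|\le2\|u_{yy}\|$ and $\|u_y\|_\infty^2\le2\|u_y\|\|u_{yy}\|$. Smoothness follows because $C(\mathcal J;H^1)$ is an algebra on which $T\mapsto W$ is bounded.

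Let $u$ be the first component of $\xi$. Since $\dot p/p=\dot M/M+\overline{T_t}/\bar T-3\dot R/R$, the first equation of $\mathcal L\xi=f$ is
$$u_t-\vartheta\,\frac T{\bar T}\,\overline{u_t}=\nu\Delta u+f_1+\mathcal R,\qquad\|\mathcal R\|\le k(t)\|\xi(t)\|_{\mathcal X}+C\|u_y\|_\infty.$$
Here $k\in L^2(\mathcal J)$, and $\nu\in C(\mathcal J;H^1)$ is positive. The operator acting on $u_t$ has inverse $v\mapsto v+(\gamma-1)T\bar v/\bar T$, and
$$|\overline{\nu\Delta u}|=|3\nu(1)u_y(1)-\overline{\nu_yu_y}|\le C\|u_y\|_\infty.$$
Applying the inverse therefore leaves an equation of the same form with only $u_t$ on the left.

Multiply this equation by $-u_{yy}$ and use
$$\int_0^1\frac{2\nu u_yu_{yy}}y\,dy=\nu(1)u_y(1)^2+\int_0^1\Big(\frac{\nu u_y^2}{y^2}-\frac{\nu_yu_y^2}y\Big)dy\ge-C\|u_y\|^{1/2}\|u_{yy}\|^{3/2}.$$
Together with the ordinary differential equation for the second component, this gives
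$$\frac d{dt}\|\xi\|_{\mathcal X}^2+C^{-1}\|u_{yy}\|^2\le C(1+k^2)\|\xi\|_{\mathcal X}^2+C\|f\|^2,\tag{2.3}$$
after enlarging $k$. Gronwall's lemma yields the a priori bound in $\mathbb E$. The same bound holds along the segment joining our operator to $(\partial_t-\partial_y^2,\partial_t^2)$, so the method of continuity gives surjectivity.

Finally, the difference of two solutions satisfies an average of linearized equations, to which (2.3) applies. ∎

A periodic solution of (2.1) with constant $M$ is called **linearly stable** if the period map of $\mathcal L\xi=0$ on $\mathcal X$ has spectral radius less than one. In that case $\mathcal L:\mathbb E(\mathbb T)\to\mathbb F(\mathbb T)$ is an isomorphism, by Lemma 2.1.

### 2.3. The liquid

Put $a_0=a[1]$ and $\phi=e^{-\zeta}$. Define Hilbert spaces on $\zeta>0$ by
$$\|v\|_{\mathcal W}^2=\int(v^2+a_0v_\zeta^2)\,d\zeta,\qquad\|F\|_{\mathcal V}^2=\int(F_\zeta^2+F^2/a_0)\,d\zeta.$$
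For volumes in a compact subset of $(0,\infty)$,
$$|F(0)|\le C\|F\|_{\mathcal V},\qquad\Big\|\Big(\frac{a[V_1]}{a[V_2]}-1\Big)F\Big\|_{\mathcal V}\le C|V_1-V_2|\,\|F\|_{\mathcal V}.\tag{2.4}$$
Since $\int d\zeta/a=3V^{-1/3}/\delta$, we also have the capacity inequality
$$\sup|v|^2\le\frac C\delta\int av_\zeta^2\,d\zeta,\qquad v\in\mathcal W.\tag{2.5}$$
If $F\in\mathcal V$ and $v\in\mathcal W$, then $(Fv)_\zeta$ and $Fv/\sqrt{a_0}$ are integrable. Hence $Fv\to0$ at infinity, and integration by parts produces no term there.

Let $\mathbb L(\mathcal J)$ be the space of $v\in H^1(\mathcal J;L^2)$ with $a_0v_\zeta\in L^2(\mathcal J;\mathcal V)$ and $v(0,\cdot)\in H^1(\mathcal J)$. For $V\in C^1$ and $Q(t)=\int av_\zeta^2\,d\zeta$, mollification in time gives $\mathbb L\subset C(\mathcal J;\mathcal W)$ and
$$\tfrac12\dot Q=\tfrac12\int a_tv_\zeta^2-\int(av_\zeta)_\zeta v_t-(av_\zeta)(0,t)\,\frac d{dt}v(0,t).\tag{2.6}$$

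**Lemma 2.2.** *Let $V\in C^1[0,\ell]$ be positive. For $f\in L^2_tL^2_\zeta$, $g\in H^1$ and $v_0\in\mathcal W$ with $v_0(0)=g(0)$, the problem*
$$v_t=(av_\zeta)_\zeta+f,\qquad v(0,t)=g(t),\qquad v(\cdot,0)=v_0$$
*has a unique solution in $\mathbb L$. It satisfies $\|v\|_{\mathbb L}\le C_\ell(\|v_0\|_{\mathcal W}+\|f\|_{L^2L^2}+\|g\|_{H^1})$ and*
$$\sup Q+\int_0^\ell\big(\|v_t\|^2+\|av_\zeta\|_{\mathcal V}^2\big)dt\le CQ(0)+C\int_0^\ell\big(Q+\|f\|^2+\dot g^2\big)dt.\tag{2.7}$$
*The constants depend on $V$ only through bounds for $V$, $1/V$ and $|\dot V|$. The constant in (2.7) is independent of $\ell$.*

*Proof.* The equation gives $\|av_\zeta\|_{\mathcal V}^2\le C(Q+\|v_t\|^2+\|f\|^2)$. Insert $(av_\zeta)_\zeta=v_t-f$ in (2.6), and use (2.4) and Young's inequality. This proves (2.7).

Testing the equation for $v-g\phi$ with $v-g\phi$ bounds $\sup\|v\|^2+\int Q$, which gives the first estimate. Existence follows by the method of continuity from the self-adjoint, autonomous case $V=1$. ∎

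A *solution* of (2.1)–(2.2) means $(X,M,c-c_\infty)\in\mathbb E\times H^1\times\mathbb L$ on compact time intervals, with $T,R,M>0$. Initial data lie in $\mathcal X\times\mathbb R\times\mathcal W$ and are always assumed to satisfy Henry's law $c(0,0)=p(0)$.

## 3. A manifold of time-periodic soluble bubbles

In Sections 3–5 all parameters except $D$ are fixed, and we assume:

**(H)** *For $m$ in a compact interval $I\subset(0,\infty)$, system (2.1) with $M\equiv m$ has a linearly stable solution $X_*^m\in\mathbb E(\mathbb T)$, depending continuously on $m$.*

By the implicit function theorem, this family is smooth and extends beyond $I$. Fix compact intervals $I\subset I_1\subset I_2$, each in the interior of the next, such that (H) holds on $I_2$. Define
$$P(m)=\frac{\langle p_*^m(R_*^m)^4\rangle}{\langle(R_*^m)^4\rangle}.$$

We first find the periodic response of the liquid to a given pulsation. The far-field value is an unknown, determined by requiring zero mean flux.

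**Lemma 3.1.** *Let $(V,p)$ range over a bounded subset of $C^1(\mathbb T)\times H^1(\mathbb T)$ on which $V$ has a positive lower bound. For small $\delta$ there are periodic functions $b,J$ and a number $P_\delta$ such that*
$$b_t=J_\zeta,\qquad J=ab_\zeta,\qquad\langle J\rangle=0,\qquad b(0,t)=p(t)-P_\delta.$$
*The quantities*
$$J\in L^2(\mathbb T;\mathcal V),\quad b\in\mathbb L(\mathbb T),\quad(1+\zeta)^2b\in H^1(\mathbb T;L^2),\quad\frac1\delta\Big(P_\delta-\frac{\langle pV^{4/3}\rangle}{\langle V^{4/3}\rangle}\Big)$$
*are smooth functions of $(V,p)$. They and their derivatives are bounded uniformly in $\delta$.*

*Proof.* We seek $J=\Phi_t$, where $\langle\Phi\rangle=0$ and
$$\Pi(\Phi_t/a)=\Phi_{\zeta\zeta},\qquad\Phi_\zeta(0,t)=\Pi p.\tag{3.1}$$

*Step 1: the unweighted problem.* Let $\mathcal H$ be the subspace of $L^2(\mathbb T;\mathcal V)$ with zero time mean. The Neumann operator $\mathsf A=-a_0\partial_\zeta^2$ is self-adjoint in $L^2(d\zeta/a_0)$ with form domain $\mathcal V$, so its part in $\mathcal V$ is self-adjoint. By Fourier series in $t$, the operator $\mathsf A\partial_t^{-1}$ is skew-adjoint on $\mathcal H$.

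The operator $\mathsf BJ=a_0\Pi(J/a)$ is bounded on $\mathcal H$, and
$$(\mathsf BJ,J)_{\mathcal H}=\iint\Big(\frac{a_0}aJ_\zeta^2+\Big(\frac{a_0}a\Big)_\zeta JJ_\zeta+\frac{J^2}a\Big)\ge C^{-1}\|J\|_{\mathcal H}^2$$
for small $\delta$, because $|(a_0/a)_\zeta|\le C\delta/\sqrt{a_0}$. Thus $\mathsf B+\mathsf A\partial_t^{-1}$ and its adjoint are bounded below. Consequently $\mathsf B\Psi_t+\mathsf A\Psi=f$ is uniquely solvable for $f\in\mathcal H$, with
$$\|\Psi\|_{\mathcal H}+\|\Psi_t\|_{\mathcal H}+\|\mathsf A\Psi\|_{\mathcal H}\le C\|f\|_{\mathcal H}.\tag{3.2}$$

*Step 2: decay.* Put $\Omega=(1+\zeta^2/L^2)^2$ and $\Phi=\Psi/\Omega-(\Pi p)\phi$. Since $\Omega'(0)=0$, problem (3.1) becomes
$$\mathsf B\Psi_t+\mathsf A\Psi+g_1\Psi_\zeta+g_2\Psi=\Omega\big(\mathsf B(\dot p\phi)-a_0(\Pi p)\phi\big),$$
where $g_1=2a_0\Omega'/\Omega$ and $g_2=-a_0\Omega(1/\Omega)''$. For $L\ge1$,
$$|g_1|/\sqrt{a_0}+|g_1'|+|g_2|+\sqrt{a_0}\,|g_2'|\le CL^{-1/3}.$$
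Hence $\|g_1\Psi_\zeta+g_2\Psi\|_{\mathcal H}\le CL^{-1/3}(\|\Psi\|_{\mathcal H}+\|\mathsf A\Psi\|_{\mathcal H})$.

Fix $L$ large, independently of $\delta$. A Neumann series then solves the equation with the bound (3.2). Since $\mathsf B$ is a smooth function of $V$ in operator norm, uniformly in $\delta$, the function $\Omega J\in\mathcal H$ is uniformly smooth in $(V,p)$.

*Step 3: the concentration.* Set $b=-\int_\zeta^\infty J/a$. By Cauchy–Schwarz, $\|b(\zeta,\cdot)\|_{L^2(\mathbb T)}\le C(1+\zeta)^{-7/2}$. Equation (3.1) gives $\Pi b=\Phi_\zeta$. Therefore $b_t=J_\zeta$, and $P_\delta:=p-b(0,\cdot)$ is constant in time. The bounds on $b$ follow.

Finally, since $\langle J\rangle=0$,
$$\langle V^{4/3}\rangle P_\delta-\langle pV^{4/3}\rangle=\int_0^\infty\Big\langle\big[(1+\delta\zeta/V)^{-4/3}-1\big]J\Big\rangle\,d\zeta.$$
The square bracket and its $V$-derivatives are $O(\delta\zeta)$, and $\zeta\sqrt{a_0}/\Omega$ is bounded in $L^2$. This proves the assertion about $P_\delta$. ∎

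**Proposition 3.2.** *For small $\delta$ and $m\in I_2$ there is a periodic solution $(X^m,M^m,P_\delta(m)+b^m)$ of (2.1)–(2.2), with $\langle M^m\rangle=m$ and with $c_\infty$ replaced by a number $P_\delta(m)$. With two derivatives in $m$,*
$$\|X^m-X_*^m\|_{\mathbb E(\mathbb T)}+\|M^m-m\|_{H^1(\mathbb T)}+|P_\delta(m)-P(m)|=O(\delta).\tag{3.3}$$
*The functions $b^m$ and $J^m=a[V^m]b^m_\zeta$, with two derivatives in $m$, are bounded in the spaces of Lemma 3.1.*

*Proof.* By (H) and the implicit function theorem, (2.1) has a periodic solution $X[M]$ for every $M\in H^1(\mathbb T)$ near a constant in $I_2$. It depends smoothly on $M$. Let $J[M]$ be the flux that Lemma 3.1 assigns to its volume and pressure.

The remaining equation (2.2b) reads
$$M=m+K\delta\,\partial_t^{-1}J[M](0,\cdot).$$
By (2.4), the right side is a smooth contraction of a small ball in $H^1(\mathbb T)$ when $\delta$ is small. Differentiating the fixed point equation in $m$ gives the estimates. ∎

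## 4. The Eller–Flynn threshold, and nonlinear stability of periodic bubbles

We say that initial data are **$\eta$-close to mass $m_0$** if
$$|M(0)-m_0|+\|X(0)-X_*^{m_0}(0)\|_{\mathcal X}+\sqrt\delta\,\|c(\cdot,0)-c_\infty\|_{\mathcal W}\le\eta.$$
In physical variables, the last term is comparable to $\|c-c_\infty\|_{L^2}+\sqrt D\|\nabla c\|_{L^2}$ over the liquid. It is $O(D^{1/4})$ for the profile $c_\infty+(p(0)-c_\infty)\phi$, so closeness does not require $p(0)$ to be near $c_\infty$.

A solution *converges* to another if their difference tends to zero in $\mathcal X\times\mathbb R\times L^\infty$ as $t\to\infty$. A periodic solution is *asymptotically stable* if it is Lyapunov stable in $\mathcal X\times\mathbb R\times\mathcal W$ and all solutions starting nearby converge to it.

**Theorem 4.1.** *Assume (H), and suppose that the zeros of $P-c_\infty$ in $I$ are simple and interior.*

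1. *For small $D$, each zero $m_*$ gives a periodic solution of (2.1)–(2.2), with $(X,M)$ within $O(\sqrt D)$ of $(X_*^{m_*},m_*)$. It is asymptotically stable if $P'(m_*)>0$. It is not Lyapunov stable if $P'(m_*)<0$.*

2. *Let $m_0$ be an interior point of $I$ with $P(m_0)<c_\infty$. There are $\eta,D_0>0$ such that, for $D<D_0$, all data $\eta$-close to mass $m_0$ generate a unique solution with the following behavior.*
   - *If $P-c_\infty$ has a zero in $I$ above $m_0$, the solution is global. It converges to the periodic solution associated with the first such zero.*
   - *Otherwise, $M(t)$ reaches $\max I$ at a time $t\le C/D$.*

3. *If $P(m_0)>c_\infty$, statement 2 holds with "below" and $\min I$ in place of "above" and $\max I$.*

In proving this theorem, we take $I_2$ so small that it contains no further zeros.

### 4.1. Existence over a fixed number of periods

By (H) and compactness, there is $\ell\in2\pi\mathbb N$ such that the linearized time-$\ell$ map at $X_*^m$ has norm at most $1/4$ for all $m\in I_2$.

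Since $\partial_mM^m=1+O(\delta)$, we can define a slow mass $m(t)$, and remainders $\tilde p,\tilde V$, by
$$M(t)=M^{m(t)}(t),\qquad p(t)=p^{m(t)}(t)+\tilde p(t),\qquad V(t)=V^{m(t)}(t)+\tilde V(t).$$
The chain rule applies to these compositions when $m\in H^1$. Indeed, for a Hilbert space $B$, Sobolev embedding in $m$ gives
$$C^2(I_2;L^2(\mathbb T;B))\subset L^2(\mathbb T;C^1(I_2;B)),\tag{4.1}$$
and likewise with $H^1(\mathbb T)$ in place of $L^2(\mathbb T)$.

Put
$$t_j=j\ell,\qquad d_j=\|X(t_j)-X^{m(t_j)}(0)\|_{\mathcal X},\qquad s_j=\|\dot m\|_{L^2(t_j,t_{j+1})}.$$

**Lemma 4.2.** *There is $\eta_0>0$ with the following property for small $\delta$. Suppose that*
$$m(t_j)\in I_1,\qquad d_j\le\eta_0,\qquad\|c(\cdot,t_j)-c_\infty\|_{\mathcal W}\le\delta^{-3/4}.$$
*Then the solution continues uniquely to $[t_j,t_{j+1}]$. On that interval $m\in I_2$ and $s_j\le C\delta^{1/4}$, and*
$$\|X-X^{m(t_j)}\|_{\mathbb E}+\|\tilde p\|_{H^1}+\|\tilde V\|_{H^1}\le C(d_j+s_j),\qquad d_{j+1}\le\tfrac12d_j+Cs_j.\tag{4.2}$$

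*Proof.* Take $j=0$. By Lemma 2.1, system (2.1) has a smooth solution map $(X(0),M)\mapsto X\in\mathbb E([0,\ell])$ near $(X_*^m(0),m)$. The size of the neighborhood is uniform in $m\in I_2$. After shrinking it, $X(\ell)$ has Lipschitz constant at most $1/2$ with respect to $X(0)$.

Take $M$ with the prescribed initial value and $\|\dot M\|_{L^2}\le\eta_0$. Solve (2.1), then solve (2.2a) by Lemma 2.2, and define a new mass by integrating (2.2b). Lemma 2.2 gives $\|ac_\zeta\|_{L^2\mathcal V}\le C\delta^{-3/4}$, so the new mass satisfies $\|\dot M\|_{L^2}\le C\delta^{1/4}$.

The difference of two concentrations has boundary value $p_1-p_2$ and source $\partial_\zeta\big((a[V_1]-a[V_2])\partial_\zeta c_2\big)$. By (2.4), our map therefore has Lipschitz constant $C\delta^{1/4}$. Its fixed point is the desired solution.

The map is causal and is also a contraction on each initial subinterval. Any other solution thus agrees with ours while $\|\dot M\|_{L^2(0,t)}\le\eta_0$, and hence everywhere by continuity.

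The bound on $s_0$ follows from (3.3). By (4.1), replacing $m(t)$ by $m(0)$ changes $M^m$, $p^m$ and $V^m$ by $O(s_0)$ in $H^1$. We obtain (4.2) by comparing the values of the solution map at $(X(0),M)$ and $(X^{m(0)}(0),M^{m(0)})$. ∎

### 4.2. An approximate gradient structure

We split the concentration into an oscillating and a slow part, as in the formal analysis of [8]. For the oscillating part we use the exact solutions of Section 3:
$$c=c_\infty+b^{m(t)}+\tilde p\,\phi+w.$$
Subtracting the equations for $b^m$ and $M^m$ from (2.2) gives
$$w_t=(aw_\zeta+G)_\zeta,\qquad w(0,t)=P_\delta(m)-c_\infty,\qquad\dot m=K\delta\big[(aw_\zeta+G)(0,t)+g\big].\tag{4.3}$$
Here $a=a[V(t)]$, and
$$G=\Big(\frac a{a[V^m]}-1\Big)J^m-a\tilde p\phi+\Sigma,\qquad\Sigma=\int_\zeta^\infty\big(\dot m\,\partial_mb^m+\dot{\tilde p}\,\phi\big),$$
$$g=-\Sigma(0,t)-\frac{\partial_mM^m-1}{K\delta}\,\dot m.$$
The weighted bound on $\partial_mb^m$, together with (2.4) and (3.3), shows that
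$$\|G\|_{\mathcal V}+|g|\le C\Big(|\dot m|+|\tilde p|+|\dot{\tilde p}|+|\tilde V|\sup_{m'\in I_2}\|J^{m'}(t)\|_{\mathcal V}\Big).$$
By (4.1) and (4.2), it follows that
$$\int_{t_j}^{t_{j+1}}\big(\|G\|_{\mathcal V}^2+g^2\big)dt\le C(d_j^2+s_j^2).\tag{4.4}$$

Let $\Theta(s)$ be one of the functions $s$, $\max(s,0)$ and $\min(s,0)$. Let $U_\Theta$ be a primitive of $\Theta(P_\delta-c_\infty)$ on $I_2$. We write $U$, $U_+$ and $U_-$ in the three cases. Set
$$Q=\int aw_\zeta^2\,d\zeta,\qquad\mathcal D_n=\delta\int_0^{t_n}Q\,dt,\qquad\varrho^2=d_0^2+\delta\|w(\cdot,0)\|_{\mathcal W}^2,$$
$$Y_n^2=\sum_{j\le n}d_j^2+\int_0^{t_n}\big(\|G\|_{\mathcal V}^2+g^2+\dot m^2\big)dt.$$
Data that are $\eta$-close to mass $m_0\in I$ satisfy
$$|m(0)-m_0|+\varrho\le C(\eta+\sqrt\delta).\tag{4.5}$$

**Proposition 4.3.** *Assume (H). There is $\eta_1>0$ such that the following holds for small $\delta$. Suppose $m(0)\in I_1$ and $\varrho\le\eta_1$. Then the solution exists up to $t_N$, where $N\le\infty$ is the first index with $m(t_N)\notin I_1$. For finite $n\le N$ and $t\le t_n$,*
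$$U(m(t_n))+\tfrac K4\mathcal D_n\le U(m(0))+C\varrho^2,\tag{4.6}$$
$$Y_n^2\le C(\varrho^2+\delta\mathcal D_n),\tag{4.7}$$
$$\delta Q(t)+\delta\int_0^{t_n}\|w_t\|^2dt\le C(\varrho^2+\mathcal D_n),\tag{4.8}$$
$$\tfrac{K\delta}2\|\Theta(w(t))\|^2+U_\Theta(m(t))\le U_\Theta(m(0))+C(\varrho^2+\delta\mathcal D_n).\tag{4.9}$$
*The constants are independent of $n$, and in particular $\mathcal D_n\le C$. If $N=\infty$, then $U'(m(t))\to0$, $\sup_\zeta|w|\to0$ and $d_j+s_j\to0$.*

*Proof.* Suppose that Lemma 4.2 applies for all $j<n$. The recursion in (4.2) and estimate (4.4) give
$$Y_n^2\le Cd_0^2+C\int_0^{t_n}\dot m^2dt.$$
Applying (2.7) to (4.3) gives
$$\sup_{[0,t_n]}Q+\int_0^{t_n}\big(\|w_t\|^2+\|aw_\zeta\|_{\mathcal V}^2\big)dt\le C\Big(Q(0)+\int_0^{t_n}Q\,dt+Y_n^2\Big).$$
By the last equation of (4.3) and the trace bound in (2.4), $\int\dot m^2$ is at most $C\delta^2$ times this right side. Absorbing $C\delta^2Y_n^2$ proves (4.7), and (4.8) follows.

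Next multiply the first equation of (4.3) by $K\delta\,\Theta(w)$. Put $Q_\Theta=\int a|\partial_\zeta\Theta(w)|^2$. The two boundary conditions yield
$$\frac d{dt}\Big[\frac{K\delta}2\|\Theta(w)\|^2+U_\Theta(m)\Big]+K\delta Q_\Theta=K\delta\Big[g\,\Theta(w(0,t))-\int G\,\partial_\zeta\Theta(w)\Big].$$
By (2.5), the right side is at most
$$C\sqrt{\delta Q_\Theta}\,\big(|g|+\|G\|_{\mathcal V}\big)\le\tfrac12K\delta Q_\Theta+C\big(g^2+\|G\|_{\mathcal V}^2\big).$$
Integration and (4.7) prove (4.9). For $\Theta(s)=s$ and $t=t_n$, the dissipation $K\mathcal D_n/2$ remains on the left and absorbs $C\delta\mathcal D_n$. This proves (4.6).

The oscillation of $U$ on $I_2$ is bounded, so $\mathcal D_n\le C$. The estimates now give
$$d_n\le C(\eta_1+\sqrt\delta),\qquad\|c(\cdot,t_n)-c_\infty\|_{\mathcal W}\le C\delta^{-1/2}.$$
These bounds also hold for $n=0$. For small $\eta_1$ and $\delta$, Lemma 4.2 therefore applies at $t_n$ whenever $m(t_n)\in I_1$. This closes the induction.

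Suppose $N=\infty$. Then $Q\in L^1(0,\infty)$ and $\sup_nY_n<\infty$, so $d_j+s_j\to0$. Apply (2.7) on $[t',\infty)$, along a sequence $t'\to\infty$ with $Q(t')\to0$. This shows that $Q(t)\to0$. By (2.5), $\sup|w|\to0$, and hence $U'(m(t))=w(0,t)\to0$. ∎

### 4.3. Proof of Theorem 4.1

By (3.3), the zeros $m_\delta$ of $U'=P_\delta-c_\infty$ correspond one-to-one to the zeros $m_*$ of $P-c_\infty$, and $m_\delta=m_*+O(\delta)$. At $m=m_\delta$, Proposition 3.2 gives a periodic solution with the prescribed far-field value.

We first record a consequence of Proposition 4.3. If $N=\infty$, then $m(t)$ tends to one of the finitely many zeros $m_\delta$. By (4.2) and the decomposition of $c$, the solution then converges to the corresponding periodic solution.

*Stability.* Let $P'(m_*)>0$. On a neighborhood independent of $\delta$, $U(m)-U(m_\delta)$ is comparable to $|m-m_\delta|^2$. The slow mass changes by $O(\delta^{1/4})$ in each step. If the initial perturbation is small, (4.6) therefore gives, by induction on $n$,
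$$|m(t_n)-m_\delta|^2+\mathcal D_n\le C\big(|m(0)-m_\delta|^2+\varrho^2\big).$$
Thus $N=\infty$, and the solution converges to the periodic solution at $m_\delta$. Estimates (4.2) and (4.7)–(4.9) give Lyapunov stability.

*Instability.* Let $P'(m_*)<0$. For $m'\ne m_\delta$ near $m_\delta$, take the data
$$X^{m'}(0),\qquad M^{m'}(0),\qquad c_\infty+b^{m'}(\cdot,0)+U'(m')\phi.$$
They tend to the data of the periodic solution as $m'\to m_\delta$, and they satisfy $\varrho^2\le C\delta|m'-m_\delta|^2$. For small $\delta$, (4.6) gives
$$U(m(t_n))\le U(m_\delta)-C^{-1}|m'-m_\delta|^2.$$
So $m(t)$ cannot tend to $m_\delta$. It must therefore leave any fixed closed neighborhood of $m_\delta$ in $I_1$ that contains no other zero. Since $|M(t)-M^{m_\delta}(t)|\ge|m(t)-m_\delta|/2$, the periodic solution is unstable.

*The threshold.* Let $P(m_0)<c_\infty$. Choose $m'<m_0$ in $I$ with $P<c_\infty$ on $[m',m_0]$. For small $\eta$ and $\delta$, the difference $U_-(m')-U_-(m(0))$ has a positive lower bound. On the other hand, (4.5) and (4.9) give
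$$U_\pm(m(t))\le U_\pm(m(0))+C(\eta^2+\delta).$$
Hence $m(t)>m'$ throughout.

Suppose there is a first zero $m_*>m_0$. Then $P'(m_*)>0$, and we choose $m''>m_*$ in $I$ with $P>c_\infty$ on $(m_*,m'']$. The inequality for $U_+$ shows in the same way that $m(t)<m''$. Thus $N=\infty$, and $m(t)$ tends to the only zero of $U'$ in $[m',m'']$.

If there is no such zero, then $|U'(m(t))|\ge C^{-1}$. By (2.5),
$$C^{-2}t_n\le\int_0^{t_n}w(0,t)^2dt\le C\delta^{-2}\mathcal D_n.$$
So $t_N\le C\delta^{-2}$ and $m(t_N)>\max I_1$. Since $M=m+O(\delta)$, statement 2 follows. The proof of statement 3 is symmetric. ∎

## 5. The averaged dynamics on the diffusive time scale

Let $\tau=\delta^2t$ and $h=\delta\zeta$, and put $\mathfrak a(h;m)=\langle(h+V_*^m)^{4/3}\rangle$. The averaged problem is
$$\mathfrak w_\tau=(\mathfrak a\,\mathfrak w_h)_h,\qquad\mathfrak w(0,\tau)=P(\mathfrak m)-c_\infty,\qquad\frac{d\mathfrak m}{d\tau}=K(\mathfrak a\,\mathfrak w_h)(0,\tau),\tag{5.1}$$
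where $\mathfrak a=\mathfrak a(h;\mathfrak m(\tau))$, with data $\mathfrak m(0)=m_0$ and $\mathfrak w(\cdot,0)=0$.

A weak solution has $\mathfrak m$ continuous, $\mathfrak w\in L^\infty L^2$ and $(1+h)^{2/3}\mathfrak w_h\in L^2L^2$. It takes the stated boundary value, and for $\varphi\in C_c^\infty[0,\infty)$ and almost every $\tau$ it satisfies
$$\frac{\varphi(0)}K\big(\mathfrak m(\tau)-m_0\big)+\int\mathfrak w(\tau)\varphi\,dh+\int_0^\tau\!\!\int\mathfrak a\,\mathfrak w_h\varphi_h\,dh\,d\tau'=0.\tag{5.2}$$

**Theorem 5.1.** *Assume (H), and let $m_0$ be an interior point of $I$. Problem (5.1) has a unique weak solution for as long as $\mathfrak m$ remains in $I$. If it remains there on $[0,\tau_1]$, then solutions with data $\eta$-close to mass $m_0$ satisfy*
$$\sup_{0\le\tau\le\tau_1}\big|M(\tau/\delta^2)-\mathfrak m(\tau)\big|\to0\qquad\text{as }(\eta,D)\to(0,0).$$

**Remark 5.2.** Formally dropping $\mathfrak w_\tau$ in (5.1) gives
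$$\frac{d\mathfrak m}{d\tau}=K\,\frac{c_\infty-P(\mathfrak m)}{\int_0^\infty dh/\mathfrak a},$$
which is the growth law of [8, 4]. Problem (5.1) retains the memory of the liquid and does not require small solubility.

*Proof of Theorem 5.1.* *Compactness.* Take a sequence $(\eta,\delta)\to0$, and work up to the slow time $\min(\tau_1,\delta^2t_N)$. Proposition 4.3 gives $Y:=\sup_nY_n\to0$, together with
$$\sup_\tau\int w^2dh+\iint aw_h^2\,dh\,d\tau\le C,\qquad\iint w_t^2\,dh\,d\tau\le C\delta^2.\tag{5.3}$$
Also $\int w(h,0)^2dh\to0$.

Multiply (4.3) by $\delta\varphi(\delta\zeta)$ and integrate. The terms containing $G$ and $g$ are bounded by $C_\varphi\delta\int(\|G\|_{\mathcal V}+|g|)dt\le C_\varphi Y$. Thus (5.2) holds for $(m,w,a)$, with an error that tends to zero uniformly in $\tau$.

Choose a cutoff $\varphi$ with $\varphi(0)=1$ and support in $[0,\varepsilon]$. Then
$$|m(\tau)-m(\tau')|\le C\varepsilon^{1/2}+C\varepsilon^{-1/2}|\tau-\tau'|^{1/2}+o(1).$$
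Along a subsequence, the final times converge, $m\to\mathfrak m$ uniformly, and $w\rightharpoonup\mathfrak w$ in the spaces of the first bound in (5.3). The boundary value passes to the limit.

*Averaging.* By (3.3) and (4.2), we may replace $a$ by $a_*=(h+V_*^{\mathfrak m(\tau)}(t))^{4/3}$. By density we may take $\varphi$ constant near $0$. Then
$$\iint(a_*-\mathfrak a)\varphi_hw_h=-\iint\big((a_*-\mathfrak a)\varphi_h\big)_h\,w.$$
On each forcing period, freeze $w$ and $\mathfrak m$ at their initial values. The total error tends to zero, by (5.3) and the continuity of $\mathfrak m$. The frozen integrand has zero mean over each period. Hence the limit satisfies (5.2).

If $\delta^2t_N\le\tau_1$ along the subsequence, the limit ends outside $I$. It remains only to prove uniqueness.

*Uniqueness.* For a weak solution put $\Phi=\int_0^\tau\mathfrak a\,\mathfrak w_h\,d\tau'$. Equation (5.2) says that $\Phi_h=\mathfrak w$ and $K\Phi(0,\tau)=\mathfrak m-m_0$. For two solutions, the difference $\Psi=\Phi_1-\Phi_2$ therefore satisfies
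$$\Psi_\tau=\mathfrak a_1\Psi_{hh}+(\mathfrak a_1-\mathfrak a_2)\partial_h\mathfrak w_2,\qquad|\Psi_h(0)|+\frac{|\mathfrak a_1-\mathfrak a_2|}{a_0}\le C|\Psi(0)|,$$
where $a_0=(1+h)^{4/3}$.

Let $Z=\int\Psi^2/a_0$. Multiply the equation by $\Psi/a_0$, and use $|(\mathfrak a_1/a_0)_h|\le C/\sqrt{a_0}$ and $\Psi(0)^2\le\varepsilon\|\Psi_h\|^2+C_\varepsilon Z$. We obtain
$$\frac{dZ}{d\tau}\le C\Big(1+\int a_0|\partial_h\mathfrak w_2|^2dh\Big)Z.$$
Since $Z(0)=0$, Gronwall's lemma gives $\Psi=0$. ∎

## 6. Stable pulsating bubbles at every undersaturation

**Theorem 6.1.** *Fix the material constants other than $D$, and let $0<c_\infty<p_0$. Let $A_*$ be defined by (1.2), and let $k_0,k_1,k_2>0$ be the constants of Appendix A at $A=A_*$. Put*
$$\lambda_*=\frac5{k_0}\Big(\frac{k_1}4\Big)^{4/5}k_2^{1/5},\qquad\psi(t)=p_0+(A_*+\lambda\omega^{2/5})\cos t.$$
*Fix $\lambda\in\mathbb R$ and $0<z_-<z_+$. For all sufficiently small $\omega$, hypothesis (H) holds on $I=\omega^{-6/5}[z_-^3,z_+^3]$, and*
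$$P(\omega^{-6/5}z^3)=c_\infty\Big[1+\omega^{2/5}\Big(\frac{k_1}z+k_2z^4-k_0\lambda\Big)+O(\omega^{3/5})\Big]\quad\text{in }C^1[z_-,z_+].\tag{6.1}$$
*Consequently, for small $\omega$ and then small $D$, the following hold.*

1. *If $\lambda<\lambda_*$, then $P>c_\infty$ on $I$, and bubbles shrink out of $I$ as in Theorem 4.1(3).*

2. *If $\lambda>\lambda_*$, let $z_u<z_s$ be the positive roots of $k_1/z+k_2z^4=k_0\lambda$, and choose $z_-<z_u$ and $z_+>z_s$. Then (1.1) has two periodic solutions, with radii*
$$R(t)=\omega^{-2/5}\,z\,\psi(t)^{-1/3}\big(1+O(\omega^{1/5})\big),\qquad z\in\{z_u,z_s\}.$$
*The smaller is unstable and the larger is asymptotically stable. In the sense of Theorem 4.1, the larger attracts bubbles of every interior mass above that of the smaller.*

**Remark 6.2.** The term $k_1/z$ comes from surface tension, and the term $k_2z^4$ from heat conduction. A larger bubble is further from isothermal, so it is stiffer and pumps in gas less effectively. With a polytropic gas law the second term would be absent. At small amplitude, the same effect enters the threshold formulas of [5] through a size-dependent polytropic exponent. The stable balances found in [4, 11] arise instead from the inertia of the liquid.

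To prove the theorem, put $\omega=\varepsilon^5$, $M=\varepsilon^{-6}z^3$, and replace $R$ by $\varepsilon^{-2}R$. System (2.1) with constant mass becomes
$$T_t-\vartheta\frac{\dot p}pT=\frac\Lambda\varepsilon\operatorname{div}\big(W^{4/3}\nabla\log T\big),\qquad\Lambda=\frac{\chi_0}{z^2p^{1/3}},\tag{6.2a}$$
$$\varepsilon^6\rho_l\Big(R\ddot R+\frac32\dot R^2\Big)+4\varepsilon^5\mu_l\frac{\dot R}R+\varepsilon^2\frac{2\sigma}R=p-\psi,\qquad p=\frac{z^3\bar T}{R^3}.\tag{6.2b}$$
We write this as $\mathcal F_\varepsilon(X,z)=0$, with $\psi=p_0+A\cos t$. All estimates below are uniform for $z\in[z_-,z_+]$ and for $A$ in a compact subset of $(0,p_0)$. Constants are independent of $\varepsilon$.

### 6.1. Approximate periodic solutions

System (6.2) has a formal solution
$$T=1+\sum_{j\ge1}\varepsilon^jT_j,\qquad R=z\psi^{-1/3}+\sum_{j\ge1}\varepsilon^jR_j.$$
Its coefficients are smooth in $(t,z,A)$, periodic in $t$, and polynomial in $y^2$.

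To see this, multiply (6.2a) by $\varepsilon$. At order $\varepsilon^j$, it expresses $\Delta T_j$ as a polynomial in $y^2$ formed from earlier coefficients. Together with $T_j(1)=0$, this determines $T_j$. Equation (6.2b) determines the coefficient $p_j$ from $R_0,\dots,R_{j-2}$, and the gas law then gives $R_j$.

The truncation $X^{(n)}$ at order $n$ satisfies
$$\mathcal F_\varepsilon(X^{(n)},z)=O(\varepsilon^n)\quad\text{in }C^1\big([z_-,z_+];\mathbb F(\mathbb T)\big).\tag{6.3}$$

### 6.2. Linear stability by an energy method

Free oscillations of (6.2) have frequency of order $\varepsilon^{-3}$. We must show that heat conduction alone prevents the forcing from amplifying them. Our energy is a time-dependent analogue of the linearized energy in [15, Section 3]. We supplement it with two cross terms, in the usual manner of hypocoercivity arguments.

**Lemma 6.3.** *There is an integer $k$ with the following property. For each $n$, let $\mathcal L=D_X\mathcal F_\varepsilon(X^{(n)},z)$. Then, for small $\varepsilon$ and every integer $N\ge1$,*
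$$\|\xi\|_{\mathbb E([0,2\pi N])}\le C_n\varepsilon^{-k}\big(\|\xi(0)\|_{\mathcal X}+\|\mathcal L\xi\|_{\mathbb F([0,2\pi N])}\big).\tag{6.4}$$

*Proof.* Here $T,R,p$ belong to $X^{(n)}$, so $T=1+O(\varepsilon)$ with all derivatives. Write $\xi=(Tv,Rx)$. The relative variation of the pressure is
$$q=\theta-3x,\qquad\theta=\overline{Tv}/\bar T.$$
Put $S^2=\overline{|\nabla v|^2}$. Since $\varepsilon^{-1}\nabla\log T$ is bounded in $C^1$, the linearized equations have the form
$$T(v_t-\vartheta\dot q)=\frac\Lambda\varepsilon\operatorname{div}(W^{4/3}\nabla v)+\mathcal R+f_1,\qquad\overline{\mathcal R^2}\le C(S^2+q^2),\tag{6.5}$$
$$\varepsilon^6\alpha\ddot x+(\varepsilon^5\beta_2+\varepsilon^6\beta_1)\dot x+\varepsilon^2\beta_0x=\bar Tq+f_2.\tag{6.6}$$
The coefficients in (6.6) are bounded in $C^1$. Moreover $\alpha=\rho_lR^2\bar T/p\ge C^{-1}$ and $\beta_2=4\mu_l\bar T/p\ge0$. The quantity $|f|^2=\|f_1\|^2+f_2^2$ is comparable to $\|\mathcal L\xi(t)\|^2$.

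*Step 1: the energy.* Define
$$E=\frac32\varepsilon^6\alpha\dot x^2+\frac32\big(3\bar T+\varepsilon^2\beta_0\big)x^2+\frac1{2\vartheta}\overline{Tv^2}-\frac12\bar T\theta^2.$$
Since $\bar T\theta^2\le\overline{Tv^2}$ and $\vartheta<1$, the energy $E$ is comparable to $\varepsilon^6\dot x^2+x^2+\overline{v^2}$.

Multiply (6.5) by $v/\vartheta$ and take the mean. Multiply (6.6) by $3\dot x=\dot\theta-\dot q$, and add. The coupling terms combine to
$$\bar T(\theta\dot q+q\dot\theta-q\dot q)=-\frac{\bar T}2\frac d{dt}(9x^2-\theta^2).$$
The viscous term has a favorable sign. For small $\varepsilon$ we obtain
$$\dot E+\frac{S^2}{C\varepsilon}\le CE+C\varepsilon^{-6}|f|^2.\tag{6.7}$$

*Step 2: the dissipation controls the energy.* Put $\varphi=1-y^2$ and
$$\tilde q=q-\frac{\overline{Tv\varphi}}{\vartheta\,\overline{T\varphi}}.$$
Then $|\tilde q-q|\le CS$ and $|\tilde q|\le CE^{1/2}$. Testing (6.5) with $\varphi$ gives
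$$|\dot{\tilde q}|\le C\big(\varepsilon^{-1}S+E^{1/2}+|f|\big).$$
Multiply (6.6) first by $\tilde q$ and then by $x$, and use $\varepsilon^3|\dot x|\le CE^{1/2}$. The results are
$$\tfrac14q^2\le\frac d{dt}\big(\varepsilon^6\alpha\dot x\tilde q\big)+C\big(S^2+\varepsilon^2E+|f|^2\big),$$
$$\varepsilon^6\alpha\dot x^2\le\frac d{dt}\big(\varepsilon^6\alpha\dot xx\big)+C\big(q^2+x^2+\varepsilon^2E+|f|^2\big).$$
Both differentiated quantities are $O(\varepsilon^3E)$, and $x^2+\overline{v^2}\le C(q^2+S^2)$. Integrating and absorbing $\varepsilon^2E$, we find
$$\int_0^tE\le C\int_0^t\big(S^2+|f|^2\big)+C\varepsilon^3\big(E(0)+E(t)\big).$$
Insert this in the integral of (6.7). The factor $\varepsilon^{-1}$ absorbs the new term $C\int S^2$. Hence, uniformly in $t$,
$$\int_0^t(E+S^2)\le CE(0)+C\varepsilon^{-6}\int_0^t|f|^2.$$

*Step 3: the full norm.* Hardy's inequality gives $\|v\|\le CS$. So $u=Tv$, $x$ and $\varepsilon^3\dot x$ are now controlled in $L^2$.

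We repeat the calculation leading to (2.3). The diffusion coefficient is comparable to $\varepsilon^{-1}$, and the lower-order coefficients are $O(\varepsilon^{-1})$. After interpolation, this gives
$$\varepsilon\frac d{dt}\|u_y\|^2+C^{-1}\|u_{yy}\|^2\le C\big(\|u\|^2+x^2+\dot x^2+|f|^2\big).$$
The equations then bound $u_t$ and $\ddot x$. Each step loses a power of $\varepsilon$ that does not depend on $n$. ∎

### 6.3. Proof of Theorem 6.1

An estimate of the form (6.4) has two consequences.

First, the period map $\mathcal U$ satisfies $\sum_{j\ge0}\|\mathcal U^j\xi_0\|^2\le C_\varepsilon\|\xi_0\|^2$. As in Datko's argument, it follows that $(j+1)\|\mathcal U^j\xi_0\|^2\le C_\varepsilon^2\|\xi_0\|^2$. So $\mathcal U$ has spectral radius less than one.

Second, $\mathcal L$ is then invertible on periodic functions. Apply (6.4) to a periodic $\xi$, divide by $\sqrt N$, and let $N\to\infty$. This gives $\|\mathcal L^{-1}\|\le C\varepsilon^{-k}$.

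The second derivatives of $\mathcal F_\varepsilon$ are $O(\varepsilon^{-1})$ near $X^{(n)}$. Take $n=2k+4$. By (6.3) and the contraction principle, there is an exact periodic solution $X$, smooth in $z$, with
$$\|X-X^{(n)}\|_{\mathbb E(\mathbb T)}\le C\varepsilon^{k+4}.$$
Its linearization differs from $\mathcal L$ by $O(\varepsilon^{k+3})$ on each period. By summing squares, the same is true on $[0,2\pi N]$, uniformly in $N$. Thus (6.4) also holds at $X$, and (H) follows.

Differentiate $\mathcal F_\varepsilon(X,z)=0$ and (6.3) in $z$, and subtract. This gives $\partial_z(X-X^{(n)})=O(\varepsilon^3)$. The weighted pressure may therefore be computed from the formal series, with error $O(\varepsilon^3)$ in $C^1$. Lemma A.1, with $A=A_*+\lambda\varepsilon^2$, now gives (6.1).

The function $k_1/z+k_2z^4$ is strictly convex, tends to infinity at $0$ and at $\infty$, and has minimum $k_0\lambda_*$. If $\lambda<\lambda_*$, then $P>c_\infty$ on $I$ for small $\omega$. If $\lambda>\lambda_*$, then $P-c_\infty$ has exactly two zeros, at $z_u+O(\varepsilon)$ and $z_s+O(\varepsilon)$. Its derivative is negative at the first and positive at the second. Theorem 4.1 completes the proof. ∎

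## Appendix A. The weighted pressure at low frequency

For $\psi=p_0+A\cos t$ with $0<A<p_0$, put
$$\Gamma_s=\langle\psi^{-s}\rangle,\qquad H_s=\langle\psi^{-s}\dot\psi^2\rangle,\qquad\mathcal P(A)=\Gamma_{1/3}/\Gamma_{4/3},$$
$$k_0=-\frac{\mathcal P'(A)}{\mathcal P(A)},\qquad k_1=\frac{2\sigma}3\Big(\frac{4\Gamma_2}{\Gamma_{4/3}}-\frac{\Gamma_1}{\Gamma_{1/3}}\Big),$$
$$k_2=\frac1{14175\,\chi_0^2}\Big(34\vartheta^2\frac{H_{5/3}}{\Gamma_{1/3}}+(120\vartheta-34\vartheta^2)\frac{H_{8/3}}{\Gamma_{4/3}}\Big).$$

**Lemma A.1.** *The constants $k_0,k_1,k_2$ are positive, and $\mathcal P$ is a decreasing bijection of $(0,p_0)$ onto itself. The formal solution of (6.2) satisfies*
$$P=\mathcal P(A)\Big[1+\varepsilon^2\Big(\frac{k_1}z+k_2z^4\Big)+O(\varepsilon^3)\Big],$$
*and this expansion may be differentiated in $z$.*

*Proof.* *Signs.* By Hölder's inequality, $\log\Gamma_s$ is strictly convex in $s$. Thus $\Gamma_2/\Gamma_{4/3}>\Gamma_1/\Gamma_{1/3}$, and $k_1>0$. Since $0<\vartheta<1$, also $k_2>0$.

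The ratio $r_s=p_0\Gamma_{s+1}/\Gamma_s$ increases with $s$, and $r_{-1}=1$. From $A\,\partial_A\log\Gamma_s=s(r_s-1)$ we get
$$Ak_0=\tfrac43(r_{4/3}-1)-\tfrac13(r_{1/3}-1)>0.$$
Clearly $\mathcal P(0)=p_0$. As $A\to p_0$, $\Gamma_{1/3}$ stays bounded while $\Gamma_{4/3}\to\infty$, so $\mathcal P\to0$.

*The temperature.* Equation (6.2b) gives
$$p=\psi+\varepsilon^2\,\frac{2\sigma\psi^{1/3}}z+O(\varepsilon^3).\tag{A.1}$$
Put $\beta=\varepsilon z^2/\chi_0$ and $f=\vartheta\psi^{-2/3}\dot\psi$, and let a prime denote $\psi^{1/3}\partial_t$. Integrating (6.2a) over the ball of radius $y$ gives
$$\partial_y\log T=\frac{\beta y}3\big(W^{-4/3}W'-fW^{-1/3}\big)+O(\varepsilon^3).$$
To first order, $\log T=\frac{\beta f}6(1-y^2)$ and $W=1+\frac{\beta f}6(1-\frac35y^2)$. Substituting back,
$$\partial_y\log T=-\frac{\beta fy}3+\frac{\beta^2y}{18}\Big(f'+\frac{f^2}3\Big)\Big(1-\frac35y^2\Big)+O(\varepsilon^3).$$
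Now use $\overline{\log T}=-\int_0^1y^3\partial_y\log T\,dy$ and $\overline{(1-y^2)^2}=8/35$. We find
$$\bar T=1+\frac{\beta f}{15}+\frac{\beta^2}{945}(f^2-6f')+O(\varepsilon^3),$$
and hence
$$\bar T^{4/3}=1+\frac{4\beta f}{45}+\frac{\beta^2}{14175}(34f^2-120f')+O(\varepsilon^3).\tag{A.2}$$

*The averages.* By the gas law, $P=\langle p^{-1/3}\bar T^{4/3}\rangle/\langle p^{-4/3}\bar T^{4/3}\rangle$. Periodicity and integration by parts give
$$\langle\psi^{-1/3}f\rangle=\langle\psi^{-4/3}f\rangle=\langle\psi^{-1/3}f'\rangle=0,\qquad\langle\psi^{-4/3}f'\rangle=\vartheta H_{8/3}.$$
Combining these with (A.1) and (A.2), we obtain
$$\langle p^{-1/3}\bar T^{4/3}\rangle=\Gamma_{1/3}-\frac{2\sigma\varepsilon^2}{3z}\Gamma_1+\frac{34\vartheta^2}{14175}\beta^2H_{5/3}+O(\varepsilon^3),$$
$$\langle p^{-4/3}\bar T^{4/3}\rangle=\Gamma_{4/3}-\frac{8\sigma\varepsilon^2}{3z}\Gamma_2-\frac{120\vartheta-34\vartheta^2}{14175}\beta^2H_{8/3}+O(\varepsilon^3).$$
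Their quotient is the stated expansion. All coefficients of the formal series are smooth in $z$, so it may be differentiated. ∎

## References

1. Z. Biro and J. J. L. Velázquez, *Analysis of a free boundary problem arising in bubble dynamics*, SIAM J. Math. Anal. 32 (2000), 142–171.
2. F. G. Blake, *The onset of cavitation in liquids*, Technical Memorandum 12, Acoustics Research Laboratory, Harvard University, 1949.
3. M. P. Brenner, S. Hilgenfeldt and D. Lohse, *Single-bubble sonoluminescence*, Rev. Mod. Phys. 74 (2002), 425.
4. M. P. Brenner, D. Lohse, D. Oxtoby and T. F. Dupont, *Mechanisms for stable single bubble sonoluminescence*, Phys. Rev. Lett. 76 (1996), 1158–1161.
5. L. A. Crum and G. M. Hansen, *Generalized equations for rectified diffusion*, J. Acoust. Soc. Am. 72 (1982), 1586–1592.
6. A. Eller and H. G. Flynn, *Rectified diffusion during nonlinear pulsations of cavitation bubbles*, J. Acoust. Soc. Am. 37 (1965), 493–503.
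7. P. S. Epstein and M. S. Plesset, *On the stability of gas bubbles in liquid-gas solutions*, J. Chem. Phys. 18 (1950), 1505–1509.
8. M. M. Fyrillas and A. J. Szeri, *Dissolution or growth of soluble spherical oscillating bubbles*, J. Fluid Mech. 277 (1994), 381–407.
9. D. F. Gaitan, L. A. Crum, C. C. Church and R. A. Roy, *Sonoluminescence and bubble dynamics for a single, stable, cavitation bubble*, J. Acoust. Soc. Am. 91 (1992), 3166–3183.
10. C. Hao, T. Luo and S. Yang, *Exponential stability of a free boundary problem with spherical symmetry for a gas bubble immersed in a bounded incompressible liquid*, arXiv:2408.15587.
11. S. Hilgenfeldt, M. P. Brenner, S. Grossmann and D. Lohse, *Analysis of Rayleigh–Plesset dynamics for sonoluminescing bubbles*, J. Fluid Mech. 365 (1998), 171–204.
12. S. Hilgenfeldt, D. Lohse and M. P. Brenner, *Phase diagrams for sonoluminescing bubbles*, Phys. Fluids 8 (1996), 2808–2826.
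13. D.-Y. Hsieh and M. S. Plesset, *Theory of rectified diffusion of mass into gas bubbles*, J. Acoust. Soc. Am. 33 (1961), 206–215.
14. C.-C. Lai and M. I. Weinstein, *Free boundary problem for a gas bubble in a liquid, and exponential stability of the manifold of spherically symmetric equilibria*, arXiv:2207.04079.
15. C.-C. Lai and M. I. Weinstein, *Thermal relaxation toward equilibrium and periodically pulsating spherical bubbles in an incompressible liquid*, arXiv:2305.03569.
16. R. Löfstedt, K. Weninger, S. Putterman and B. P. Barber, *Sonoluminescing bubbles and mass diffusion*, Phys. Rev. E 51 (1995), 4400.
17. M. S. Plesset and S. A. Zwick, *A nonsteady heat diffusion problem with spherical symmetry*, J. Appl. Phys. 23 (1952), 95–98.
18. A. Prosperetti, *The thermal behaviour of oscillating gas bubbles*, J. Fluid Mech. 222 (1991), 587–616.
19. W. R. Smith and Q. Wang, *A tractable mathematical model for rectified diffusion*, J. Fluid Mech. 951 (2022), A12.
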